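# An elementary proof of Grønbæk's dichotomy for weakly amenable algebras of approximable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grønbæk proved that if the algebra $\mathcal A(X)$ of approximable operators is weakly amenable, then either it is self-induced or $X$ has very few operators. We give a short proof of his full theorem, including the converse and the structural conclusions. The proof compares four nested spaces of functionals on the finite-rank operators. It uses only the Hahn–Banach, open mapping, closed range and Dvoretzky–Rogers theorems.

## 1. The theorem and its background

Let $X\ne0$ be a complex Banach space. Write $\mathcal F(X)$, $\mathcal A(X)$, $\mathcal N(X)$, $\mathcal I(X)$ and $\mathcal B(X)$ for the finite-rank, approximable, nuclear, integral and bounded operators on $X$. We identify $\mathcal F(X)$ with $X\otimes X^*$ by $(x\otimes\xi)y=\xi(y)x$, so that $\operatorname{tr}(x\otimes\xi)=\xi(x)$. The natural map
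$$J\colon X\widehat\otimes X^*\to\mathcal A(X)$$
has dense range $\mathcal N(X)$. Let $K=\ker J$.

A Banach algebra $A$ is *weakly amenable* if every bounded derivation $A\to A^*$ is inner. It is *self-induced* if multiplication $\mu\colon A\widehat\otimes_AA\to A$ is an isomorphism.

**Theorem 1.** *The following are equivalent.*

1. *$\mathcal A(X)$ is weakly amenable and not self-induced.*
2. *$\mathcal B(X^*)=\mathcal I(X^*)\oplus\mathbb C1$.*
3. *$\mathcal A(X)=\mathcal N(X)$ and $\dim K=1$.*

*If they hold, then $\mathcal B(X)=\mathcal I(X)\oplus\mathbb C1$, and both $X$ and $X^*$ are indecomposable: neither is the direct sum of two infinite-dimensional closed subspaces.*

This contains Grønbæk's theorem [1, Theorem 2.9]. He assumes that $\mathcal A(X)$ is not self-induced and proves that weak amenability is then equivalent to condition 3. From condition 3 he deduces condition 2 and the final assertions. His theorem builds on Blanco's necessary conditions for weak amenability [5, Section 4]. We do not address whether a space satisfying these conditions exists.

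**The previous proof.** The only earlier proof I know is that of [1]; the sequel [3] quotes the result. That proof uses:

- Selivanov's theorem that $X\widehat\otimes X^*$ is biprojective;
- the characterization of weak amenability of $\mathcal N(X)$ in [2], and a character on $\mathcal B(X^*)$ constructed there;
- factorization of weakly compact operators through reflexive spaces, and nuclearity of integral operators into such spaces;
- separate arguments about surjectivity of multiplication and the approximation property;
- the Kadec–Snobar theorem and local reflexivity.

**What is new.** The contribution is the proof, which invokes none of these results. We reverse the order of the argument and prove condition 2 first, by squeezing a space of functionals between two spaces that differ by one dimension. Both halves of condition 3 then follow at once from the closed range theorem. The implications $1\Rightarrow2\Rightarrow3$ do not even need Dvoretzky–Rogers.

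Two of the devices used are classical, and we prove them in full. Lemma 1 uses the usual splitting of a rank-one operator; compare [1, Proposition 1.2 and Lemma 2.6]. Lemma 2 uses the finite-dimensional duality underlying local reflexivity; compare [7].

Sections 2 and 3 contain the whole proof. An appendix, not needed for it, gives short proofs of the Morita theorem and the $\ell_p(X)$ theorem of [1].

## 2. Four spaces of functionals

Put $\mathcal F=\mathcal F(X)$ and $\mathcal A=\mathcal A(X)$. Let $V$ be the space of linear functionals $f$ on $\mathcal F$ such that $|f(x\otimes\xi)|\le C\|x\|\|\xi\|$ for some $C$. Thus
$$V=(X\widehat\otimes X^*)^*=\mathcal B(X^*),$$
where $T\in\mathcal B(X^*)$ corresponds to $x\otimes\xi\mapsto(T\xi)(x)$. The identity corresponds to $\operatorname{tr}$.

Define three subspaces of $V$ by the following bounds, each required for some $C$ and all $a,b\in\mathcal F$:
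$$
\begin{aligned}
I&:\quad |f(a)|\le C\|a\|,\\
M&:\quad |f(ab)|\le C\|a\|\|b\|,\\
D&:\quad |f(ab-ba)|\le C\|a\|\|b\|.
\end{aligned}
$$
Clearly
$$J^*(\mathcal A^*)=I\subseteq M\subseteq D\subseteq V,\qquad \operatorname{tr}\in D.$$

We use the usual description of integral operators by trace duality [8, Section VIII.2]. An operator on $X^*$ is integral exactly when its functional lies in $I$. An operator $S$ on $X$ is integral exactly when $a\mapsto\operatorname{tr}(Sa)$ lies in $I$. In particular, condition 2 says that $V=I\oplus\mathbb C\operatorname{tr}$.

**Lemma 1.** *$\mathcal A$ is self-induced if and only if $M=I$. It is weakly amenable if and only if $D=I+\mathbb C\operatorname{tr}$.*

*Proof.* The elements of $(\mathcal A\widehat\otimes_{\mathcal A}\mathcal A)^*$ are the bounded bilinear forms $d$ on $\mathcal A$ satisfying
$$d(ab,c)-d(a,bc)=0.\tag{Bal}$$
Bounded derivations $\delta\colon\mathcal A\to\mathcal A^*$ correspond, through $d(a,b)=\langle b,\delta a\rangle$, to the bounded bilinear forms satisfying
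$$d(ab,c)-d(a,bc)=d(b,ca).\tag{Der}$$
The inner derivations give the forms $g(ab-ba)$ with $g\in\mathcal A^*$.

Fix $e\in X$ and $e^*\in X^*$ with $e^*(e)=1$. For a form $d$ of either kind, define $f\in V$ by
$$f(x\otimes\xi)=d(x\otimes e^*,\,e\otimes\xi).$$
Write a rank-one operator $r=x\otimes\xi$ as $r=bc$, with $b=x\otimes e^*$ and $c=e\otimes\xi$. Then $f(ar)=d(ab,c)$ and $f(ra)=d(b,ca)$. Hence
$$d(a,r)=f(ar)\ \text{ under (Bal)},\qquad d(a,r)=f(ar-ra)\ \text{ under (Der)}.$$
By linearity these formulas hold for all $r\in\mathcal F$, so $f\in M$ or $f\in D$, respectively. Conversely, each $f$ in $M$ or $D$ defines a form of the corresponding kind, by the same formulas and continuous extension.

Since products span $\mathcal F$, the first formula identifies $M$ with $(\mathcal A\widehat\otimes_{\mathcal A}\mathcal A)^*$, and $I$ with the range of $\mu^*$. The map $\mu$ has dense range, so it is an isomorphism exactly when $\mu^*$ is onto. This proves the first assertion.

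The second formula maps $D$ onto the derivations and $I$ onto the inner derivations. Its kernel is $\mathbb C\operatorname{tr}$: if $f$ vanishes on commutators, then
$$f(x\otimes\xi)=f(bc)=f(cb)=\xi(x)f(e\otimes e^*).$$
This proves the second assertion. ∎

**Lemma 2.** *If $\operatorname{tr}\in M$, then $M=V$.*

*Proof.* Suppose $|\operatorname{tr}(ab)|\le C\|a\|\|b\|$ on $\mathcal F$. Fix nonzero $a,b\in\mathcal F$, and let $e_1,\dots,e_n$ be a $\frac12$-net in the unit sphere of the finite-dimensional space $aX$. Every linear map $S\colon aX\to X$ satisfies $\|S\|\le2\max_i\|Se_i\|$. Therefore
$$|\operatorname{tr}((Sa)b)|\le2C\|a\|\|b\|\max_i\|Se_i\|.$$
Apply Hahn–Banach to the subspace of $\ell_\infty^n(X)$ formed by the tuples $(Se_i)_i$. We obtain $\xi_1,\dots,\xi_n\in X^*$ with
$$\sum_i\|\xi_i\|\le2C\|a\|\|b\|,\qquad \operatorname{tr}(Sab)=\sum_i\xi_i(Se_i)\quad\text{for all }S.$$
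Taking $S=(x\otimes\eta)|_{aX}$ gives $\eta(abx)=\sum_i\eta(e_i)\xi_i(x)$ for all $x\in X$ and $\eta\in X^*$. That is, $ab=\sum_ie_i\otimes\xi_i$. So every $f\in V$ satisfies $|f(ab)|\le2C\|f\|_V\|a\|\|b\|$. ∎

The Dvoretzky–Rogers theorem [9] states that every infinite-dimensional Banach space contains an unconditionally convergent series that is not absolutely convergent. We need one standard consequence.

**Lemma 3.** *An integral operator on $X$ or $X^*$ cannot act as a nonzero scalar on an infinite-dimensional closed subspace.*

*Proof.* Suppose it does. We may take the scalar to be $1$. Let $f\in I$ be the functional of the operator. In the subspace, choose an unconditionally convergent series $\sum y_i$ with $\sum\|y_i\|=\infty$. Unconditional convergence gives a constant $L$ such that $\|\sum_{i\le n}t_iy_i\|\le L$ for all $n$ and all $|t_i|\le1$.

If the $y_i$ lie in $X$, choose unit functionals $\xi_i$ with $\xi_i(y_i)=\|y_i\|$, and put $a_n=\sum_{i\le n}y_i\otimes\xi_i$. If they lie in $X^*$, choose unit vectors $x_i$ with $y_i(x_i)\ge\frac12\|y_i\|$, and put $a_n=\sum_{i\le n}x_i\otimes y_i$. In both cases
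$$\|a_n\|=\|a_n^*\|\le L,\qquad f(a_n)\ge\tfrac12\sum_{i\le n}\|y_i\|\to\infty.$$
This contradicts $f\in I$. ∎

## 3. Proof of Theorem 1

**$1\Rightarrow2$.** By Lemma 1,
$$I\subsetneq M\subseteq D=I+\mathbb C\operatorname{tr}.$$
Hence $M=I\oplus\mathbb C\operatorname{tr}$. In particular $\operatorname{tr}\in M$, and Lemma 2 gives $V=M=I\oplus\mathbb C\operatorname{tr}$.

**$2\Rightarrow3$.** The range $I$ of $J^*$ has codimension one. An operator range of finite codimension is closed, by the open mapping theorem. The closed range theorem now shows that $J$ has closed range and that $I=K^\perp$. Since the range of $J$ is also dense, $\mathcal N(X)=\mathcal A(X)$. Moreover, $K^*\cong V/K^\perp=V/I$ is one-dimensional.

**$3\Rightarrow1$.** Since $J$ is onto, $I=K^\perp$, which has codimension one in $V$. As $K\ne0$, the space $X$ is infinite-dimensional, so $\operatorname{tr}\notin I$ by Lemma 3. Thus $I\oplus\mathbb C\operatorname{tr}=D=V$, and $\mathcal A$ is weakly amenable by Lemma 1.

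By the open mapping theorem, there is $C$ such that each $a\in\mathcal F$ can be written as $\sum_i x_i\otimes\xi_i$ with $\sum_i\|x_i\|\|\xi_i\|\le C\|a\|$. The identity $\operatorname{tr}(ab)=\sum_i\xi_i(bx_i)$ holds for rank-one $b$, hence for all $b\in\mathcal F$. So $\operatorname{tr}\in M\setminus I$, and $\mathcal A$ is not self-induced.

**The final assertions.** For $S\in\mathcal B(X)$, the functional $a\mapsto\operatorname{tr}(Sa)$ lies in $V=I\oplus\mathbb C\operatorname{tr}$. Hence $S-\lambda1$ is integral for exactly one $\lambda$. This says that $\mathcal B(X)=\mathcal I(X)\oplus\mathbb C1$.

Let $P$ be a bounded projection on $X$ or $X^*$, and choose $\lambda$ with $P-\lambda1$ integral. This operator acts as $1-\lambda$ on the range of $P$ and as $-\lambda$ on its kernel. At least one of these scalars is nonzero. By Lemma 3, the range or the kernel of $P$ is finite-dimensional. ∎

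## Appendix. The two companion theorems

As above, we identify derivations with bounded bilinear forms satisfying (Der).

### Morita equivalence

Self-induced Banach algebras $A$ and $B$ are *M-equivalent* [1, Definition 3.3] if there are Banach bimodules ${}_AP_B$ and ${}_BQ_A$, and bimodule isomorphisms
$$P\widehat\otimes_BQ\to A,\quad p\otimes q\mapsto pq,\qquad\qquad Q\widehat\otimes_AP\to B,\quad q\otimes p\mapsto qp,$$
such that $(pq)p'=p(qp')$ and $(qp)q'=q(pq')$.

**Theorem 2.** *If $A$ and $B$ are M-equivalent and $A$ has a bounded left approximate identity, then there is a linear injection $\mathcal H^1(B,B^*)\to\mathcal H^1(A,A^*)$.*

Taking $A=\mathcal A(X)$ and $B=\mathcal A(Y)$, where $X$ has the bounded approximation property, gives [1, Theorem 3.5]. That theorem is proved there with Waldhausen's double complex. We instead use a limiting version of Grønbæk's formula for unital algebras [3, Example 2.12(2)]. The first reduction follows the idea of [3, Theorem 2.10].

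*Proof.* Let $(e_\alpha)$ be the approximate identity. We may replace $P$ by $A\widehat\otimes_AP$, because the natural maps
$$(A\widehat\otimes_AP)\widehat\otimes_BQ\cong A\widehat\otimes_AA\cong A,$$
$$Q\widehat\otimes_AA\widehat\otimes_AP\cong Q\widehat\otimes_AP\widehat\otimes_BQ\widehat\otimes_AP\cong B\widehat\otimes_BB\cong B$$
again give an M-equivalence. Thus we may assume that $e_\alpha p\to p$ for all $p\in P$.

By the open mapping theorem, write $e_\alpha=\sum_ip_i^\alpha q_i^\alpha$ with $\sup_\alpha\sum_i\|p_i^\alpha\|\|q_i^\alpha\|<\infty$. Fix an ultrafilter refining the order filter of the net. For a derivation form $d$ on $B$, take the limit along this ultrafilter to define a bounded bilinear form
$$h(p,q)=\lim_\alpha\sum_i d(q_i^\alpha p,\,qp_i^\alpha).$$
By (Der), for $b\in B$,
$$h(pb,q)-h(p,bq)=\lim_\alpha d(b,qe_\alpha p)=d(b,qp).\tag{A1}$$

For $a\in A$, the form $h(ap,q)-h(p,qa)$ is $B$-balanced in $(p,q)$. Indeed, by (A1), its values at $(pb,q)$ and $(p,bq)$ differ by $d(b,qap)-d(b,qap)=0$. So there is a unique bounded bilinear form $d'$ on $A$ with
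$$h(ap,q)-h(p,qa)=d'(a,pq).\tag{A2}$$
Adding and subtracting $h(a'p,qa)$ gives $d'(aa',pq)=d'(a,a'pq)+d'(a',pqa)$. Hence $d'$ is a derivation form, and it depends linearly on $d$.

It remains to show that $d$ is inner exactly when $d'$ is. If $d(b,b')=g(bb'-b'b)$ with $g\in B^*$, then $h(p,q)+g(qp)$ is $B$-balanced by (A1). If $d'(a,a')=f(aa'-a'a)$ with $f\in A^*$, then $h(p,q)-f(pq)$ is $A$-balanced on $Q\times P$ by (A2). In either case
$$h(p,q)=f(pq)-g(qp)\qquad\text{for some }f\in A^*,\ g\in B^*.$$
Substituting this into (A1) and (A2) shows that both $d$ and $d'$ are inner. ∎

### The spaces $\ell_p(X)$

**Theorem 3** ([1, Theorem 4.1]). *If $Z=\ell_p(X)$ with $1\le p<\infty$, then every bounded derivation $\delta\colon\mathcal B(Z)\to\mathcal A(Z)^*$ is inner.*

The averaging idea is that of [6], [1] and [4]. Using $Z\cong\ell_p(Z)$ removes the matrix computations.

*Proof.* Put $d(S,a)=\langle a,\delta S\rangle$. The rank-one computation in Lemma 1 gives a linear functional $f$ on $\mathcal F(Z)$ with
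$$d(S,a)=f(Sa-aS),\qquad S\in\mathcal B(Z),\ a\in\mathcal F(Z).$$
Identify $Z$ isometrically with $\ell_p(Z)$. Let $u_i\in\mathcal B(Z)$ insert a vector as the $i$th coordinate, and let $v_i\in\mathcal B(Z)$ read off that coordinate. Then $v_iu_i=1$, and $\Delta_n(a)=\sum_{i\le n}u_iav_i$ is a contractive endomorphism of $\mathcal F(Z)$.

Set $g_n=f-\frac1nf\circ\Delta_n$. For $a,b\in\mathcal F(Z)$,
$$g_n(a)=-\frac1n\sum_{i\le n}d(u_i,av_i),\qquad (f-g_n)(ab-ba)=\frac1n\,d(\Delta_na,\Delta_nb)\to0.$$
The first formula gives $\|g_n\|\le\|d\|$, so $(g_n)$ has a weak\* cluster point $g\in\mathcal A(Z)^*$. By the second, $f-g$ vanishes on commutators in $\mathcal F(Z)$, so it is a multiple of the trace. Therefore $d(S,a)=g(Sa-aS)$ for finite-rank $a$, and by continuity for all $a\in\mathcal A(Z)$. ∎

## References

Theorem numbers in [1], [3] and [4] refer to the arXiv versions.

[1] N. Grønbæk, *Factorization and weak amenability of $\mathcal A(X)$*, arXiv:math/0311525.

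[2] N. Grønbæk, *Amenability and weak amenability of tensor algebras and algebras of nuclear operators*, J. Austral. Math. Soc. Ser. A 51 (1991), 483–488.

[3] N. Grønbæk, *Self-induced Banach algebras*, arXiv:math/0311528.

[4] N. Grønbæk, *Bounded Hochschild cohomology of Banach algebras with a matrix-like structure*, arXiv:math/0311529.

[5] A. Blanco, *On the weak amenability of $\mathcal A(X)$ and its relation with the approximation property*, J. Funct. Anal. 203 (2003), 1–26.

[6] A. Blanco, *Weak amenability of $\mathcal A(E)$ and the geometry of $E$*, J. London Math. Soc. (2) 66 (2002), 721–740.

[7] D. W. Dean, *The equation $L(E,X^{**})=L(E,X)^{**}$ and the principle of local reflexivity*, Proc. Amer. Math. Soc. 40 (1973), 146–148.

[8] J. Diestel and J. J. Uhl, Jr., *Vector Measures*, Mathematical Surveys 15, American Mathematical Society, 1977.

[9] A. Dvoretzky and C. A. Rogers, *Absolute and unconditional convergence in normed linear spaces*, Proc. Nat. Acad. Sci. U.S.A. 36 (1950), 192–197.
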